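\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\NN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\udens}{\overline{\mathrm{dens}}\ }
\newcommand{\spa}{\operatorname{span}}

\title[Every non-zero vector can be $\U$-frequently hypercyclic]{An invertible operator all of whose non-zero vectors are $\U$-frequently hypercyclic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
On $c_0$, and on every separable complex Banach space containing $c_0$, we construct an invertible operator for which every non-zero vector is $\U$-frequently hypercyclic and whose inverse has no $\U$-frequently hypercyclic vector. We also prove that the inverse of an invertible frequently hypercyclic weighted shift on $c_0(\Z)$ is frequently hypercyclic.
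\end{abstract}
\maketitle

\section{Introduction}

Consider an operator $T$ on a separable infinite-dimensional Banach space $X$, and write $\NN_T(x,V)=\{t\ge0:T^tx\in V\}$. A vector $x$ is hypercyclic for $T$ if $\NN_T(x,V)$ is infinite for each non-empty open set $V$. It is frequently hypercyclic if all these sets have positive lower density, and $\U$-frequently hypercyclic if they all have positive upper density. These two notions are due to Bayart and Grivaux~\cite{BG} and to Shkarin~\cite{Shk} respectively. An operator which has such a vector is given the same name.

How large can these sets of vectors be? Read~\cite{Read1} solved the invariant subset problem on $\ell^1$ by constructing an operator for which every non-zero vector is hypercyclic. Grivaux and Roginskaya~\cite{GR} extended his result to a class of non-reflexive spaces which includes $c_0$, and a Hilbert space operator all of whose non-zero vectors are cyclic has just been found~\cite{Cl}. These results give no positive frequency of visits. In the opposite direction, the frequently hypercyclic vectors of an operator always form a meager set~\cite{BR,GM,Moo}. The $\U$-frequently hypercyclic vectors form a residual set as soon as there is one~\cite{BR}, so that category does not prevent them from filling $X\setminus\{0\}$. To our knowledge, no operator with this property was known.

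A second natural question concerns inverses. Hypercyclicity passes from an invertible operator to its inverse, and Bayart and Ruzsa~\cite{BR} proved that the inverse of a frequently hypercyclic operator is at least $\U$-frequently hypercyclic. Menet showed that $\U$-frequent hypercyclicity does not pass to the inverse on $\ell^p$~\cite{MenU}, and then that frequent hypercyclicity does not on $\ell^1$~\cite{MenF}. For weighted shifts, both properties pass to the inverse on $\ell^p(\Z)$~\cite{BR}, and $\U$-frequent hypercyclicity does so on $c_0(\Z)$~\cite{GE}. The case of frequently hypercyclic shifts on $c_0(\Z)$ was left open by Bayart and Ruzsa~\cite{BR} and by Grosse-Erdmann~\cite{GE}.

Our main result (Theorem~\ref{main}) bears on both questions. On every separable complex Banach space containing $c_0$, \emph{there is an invertible operator $T$ such that every non-zero vector is $\U$-frequently hypercyclic for $T$, while no vector is $\U$-frequently hypercyclic for $T^{-1}$}. Moreover, the upper density of $\NN_T(x,V)$ has a positive lower bound which depends only on $V$. This cannot be improved to lower density, by the meagerness result above, and we show that such a uniform bound is impossible on a reflexive space (Proposition~\ref{reflexive}). In the last section, which is independent of the others, we answer the question of Bayart--Ruzsa and Grosse-Erdmann: \emph{frequent hypercyclicity does pass to the inverse for weighted shifts on $c_0(\Z)$} (Theorem~\ref{shift}).

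The operator $T$ is a limit of finite matrices, and the construction relies on no earlier theorem. Some of its ideas are nevertheless borrowed. The use of bounded divergent series of $c_0$ to keep reproducing an approximation of a given vector, and the principle behind Lemma~\ref{hide}, come from Read's constructions~\cite{Read1,Read2} and from their analysis in~\cite{GR}. The weighted cycle feeding earlier coordinates in Lemma~\ref{creation} is modelled on Menet's operators of C-type~\cite{MenC,MenU}. The new point is a mechanism which forces an arbitrary orbit to follow a prescribed almost periodic motion during most of a long initial interval of time.

General background on linear dynamics can be found in~\cite{BM,GEP}.

\section{Invertible operators obtained by successive extensions}

We work in the complex space $c_0$, with canonical basis $(e_k)_{k\ge0}$. We denote the coordinates of $x$ by $x(k)$, and we let
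\[
X_N=\spa\{e_0,\dots,e_N\},\qquad \one_S=\sum_{k\in S}e_k,\qquad \Omega=\{\lambda\in\C:1/2<|\lambda|<1\}.
\]

\begin{definition}
Let $A$ act on $X_N$ and $A'$ on $X_{N'}$, with $N'\ge N$. We call $A'$ an \emph{$\varepsilon$-extension} of $A$ if $\|A'-A\oplus U\|\le\varepsilon$ for some invertible operator $U$ on the span of the new basis vectors with $\|U\|\le1$ and $\|U^{-1}\|\le2$.
\end{definition}

Our matrices will carry the following structure.

\begin{definition}
A \emph{state} consists of an operator $A$ on some $X_N$, a subspace $D\neq\{0\}$ of $X_N$ and a finite set $I$ of \emph{towers}. A tower $i$ comes with a vector $h_i\in X_N$, two unimodular numbers $\mu_i,\nu_i$, a non-empty set $S_i\subset\{1,\dots,N\}$, an element $k_i'\in S_i$ and a subspace $G_i$ of $X_N$. We let $k_i=\max S_i$ and
\[
v_{i,k}=h_i+\one_{S_i\cap[0,k]},\qquad v_i=v_{i,k_i},\qquad B_i=\spa\{v_{i,k}:k\in S_i,\ k_i'\le k<k_i\},
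\]
and we require the following.
\begin{enumerate}[(S1)]
\item $X_N=D\oplus\bigoplus_{i\in I}(\C v_i\oplus B_i\oplus G_i)$, and each summand is $A$-invariant.
\item $\sigma(A|_D)\subset\Omega$, $Av_i=\mu_iv_i$, $A=\nu_i\,\mathrm{Id}$ on $B_i$, and $\sigma(A|_{G_i})\subset\{\mu_i\}$.
\item The sets $S_i$ are pairwise disjoint. For all $i,j\in I$, the vector $h_j$ vanishes on $S_i\cap[k_i',k_i]$, the vectors of $D$ vanish at $k_i$, and the vectors of $G_j$ vanish on $\{0\}\cup S_i$.
\end{enumerate}
\end{definition}

Let $\pi$ be the coordinate projection of $c_0$ onto $X_N$. For $x\in c_0$, we denote by $P_Dx$, $P_{B_i}x$ and $P_{G_i}x$ the components of $\pi x$ in (S1). By (S3), its component in $\C v_i$ is $x(k_i)v_i$. Hence
\begin{equation}\label{orbit}
A^t\pi x=A^tP_Dx+\sum_{i\in I}x(k_i)\mu_i^tv_i+\sum_{i\in I}\big(\nu_i^tP_{B_i}x+A^tP_{G_i}x\big).
\end{equation}

We pass from a state to another by four kinds of \emph{moves}: creation, loading, opening and advance. Each of them gives an $\varepsilon$-extension, where $\varepsilon\in(0,1)$ can be prescribed.

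\begin{lemma}[Creation]\label{creation}
Suppose that $B_i=G_i=\{0\}$ for all $i\in I$. Let $y\in D$ and $m\ge1$. By an $\varepsilon$-extension which keeps the existing towers, one can add a finite non-empty family $I_m$ of towers such that $B_i=G_i=\{0\}$ and $\nu_i=\mu_i$ for $i\in I_m$, the numbers $\mu_i$ $(i\in I_m)$ are distinct, and
\begin{equation}\label{gen}
\Big\|\frac1m\sum_{i\in I_m}h_i-y\Big\|\le\frac1m,\qquad \sum_{i\in I_m}\|h_i\|_2^2\le16^{-m},
\end{equation}
where $\|\cdot\|_2$ is the Euclidean norm.
\end{lemma}

\begin{proof}
Let $\theta=\varepsilon/3$. Since $\sigma(A|_D)\subset\Omega$, we can choose $k\ge1$ so that the vector $w=m2^{-k}A^{1-k}y\in D$ has norm at most $\theta$. Let $p>k$. Add new basis vectors $g_0,\dots,g_{2p-1}$, put $g_{2p}=g_0$, and extend $A$ by
\[
\tilde Ag_l=\begin{cases}
(1+\theta)g_{l+1}&\text{if }0\le l<p,\\
\frac12g_{p+1}+w&\text{if }l=p,\\
\frac12g_{l+1}&\text{if }p<l<2p.
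\end{cases}
\]
The new eigenvalues have modulus $\sqrt{(1+\theta)/2}$ and thus belong to $\Omega$. We add the vectors $g_l$ to $D$. With $r=p+k$, the vector $z=m^{-1}2^k(1+\theta)^{-p}g_0$ satisfies
\[
\tilde A^rz=y+m^{-1}g_{r}.
\]
We fix $p$ so large that $m\|z\|<\theta$.

Now let $d>r$. For each $d$-th root of unity $\mu$, put
$h_\mu=\frac md\sum_{t=0}^{d-1}\mu^{r-t}\tilde A^tz\in D$. Then
\[
\frac1m\sum_\mu h_\mu=\tilde A^rz\qquad\text{and}\qquad(\tilde A-\mu)h_\mu=\frac md\,\mu^{r+1}(\tilde A^dz-z).
\]
Add one basis vector $f_\mu$ for each $\mu$, and extend $\tilde A$ by $A'f_\mu=\mu f_\mu-(\tilde A-\mu)h_\mu$. Then $h_\mu+f_\mu$ is an eigenvector for $\mu$. This defines a tower whose set $S_i$ consists of the index of $f_\mu$, and (S1)--(S3) hold.

The map $f_\mu\mapsto(\tilde A-\mu)h_\mu$ has norm at most $m\|\tilde A^dz-z\|$, which is less than $\theta$ for large $d$. So $A'$ is an $\varepsilon$-extension of $A$, where $U$ is the direct sum of a cyclic shift with weights $1$ and $1/2$ and of a diagonal isometry. Finally $\sum_t\|\tilde A^tz\|_2<\infty$, so that $\sum_\mu\|h_\mu\|_2^2=O(1/d)$. Hence \eqref{gen} holds for large $d$.
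\end{proof}

The second move turns a non-zero component in $D$, however small, into a large component at the eigenvalue $\mu_i$. It is essential that the new coordinates of $x$ cannot cancel it.

\begin{lemma}[Loading]\label{loading}
Suppose that $G_i=\{0\}$, and let $\eta>0$. By an $\varepsilon$-extension which changes only the summands $D$ and $G_i$, one can reach a state in which $G_i\ne\{0\}$, and $\|P_{G_i}x\|\ge1$ for every $x\in c_0$ such that $\|x\|\le1$ and such that $\|P_Dx\|\ge\eta$ in the old state.
\end{lemma}

\begin{proof}
Let $\theta=\varepsilon/2$. We first describe one step. Suppose that $C$ acts on a non-zero finite-dimensional normed space $E$, and that $\Phi:X_N\to E$ satisfies $\Phi A=C\Phi$. Let $\Sigma$ be a finite set such that each eigenvalue of $C$ is at distance less than $\theta$ from $\Sigma$. Choose finitely many functionals $\varphi_b$ on $E$ such that $\max_b|\varphi_b(w)|\ge2\|w\|/\eta$ for all $w$, and such that $\varphi_b$ vanishes on all generalized eigenspaces of $C$ except that of one eigenvalue $\lambda_b$. Choose $\lambda_b'\in\Sigma$ with $|\lambda_b-\lambda_b'|<\theta$.

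Let $E'$ be spanned by new basis vectors indexed by the pairs $(b,l)$ with $0\le l<L$. Define $\Gamma:E\to E'$ and $C':E'\to E'$ by
\[
(\Gamma w)(b,l)=\theta^{-l}\varphi_b\big((C-\lambda_b')^lw\big),\qquad (C'\xi)(b,l)=\lambda_b'\xi(b,l)+\theta\xi(b,l+1),
\]
where $\xi(b,L)=0$. The coordinates of $(\Gamma C-C'\Gamma)w$ vanish for $l<L-1$ and are equal to $\theta^{1-L}\varphi_b((C-\lambda_b')^Lw)$ for $l=L-1$. Thus $\|\Gamma C-C'\Gamma\|\to0$ as $L\to\infty$. On $X_N\oplus E'$, put
\[
A'(x,\xi)=\big(Ax,\ C'\xi+(\Gamma C-C'\Gamma)\Phi x\big),\qquad\Phi'(x,\xi)=\xi-\Gamma\Phi x.
\]
Then $\Phi'A'=C'\Phi'$ and $\sigma(C')\subset\Sigma$. Moreover $\|\Phi'(x,\xi)\|\ge1$ whenever $\|\Phi x\|\ge\eta$ and $\|\xi\|\le1$.

Since $\Omega$ is connected and $\mu_i\in\partial\Omega$, there are finite sets
\[
\Sigma_0=\sigma(A|_D),\quad\Sigma_1,\dots,\Sigma_{r-1}\subset\Omega,\quad\Sigma_r=\{\mu_i\}
\]
such that each point of one set is at distance less than $\theta$ from the next set. We start with $\Phi=P_D$ and perform the step $r$ times, with $\eta$ replaced by $1$ after the first time. We choose each $L$ so that $\|(\Gamma C-C'\Gamma)\Phi\|\le\theta/r$. The result is an $\varepsilon$-extension $A'$, where $U$ is diagonal with entries $\lambda'_b$.

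Let $E_1,\dots,E_r$ be the new blocks and $\Phi_r$ the last intertwining map. It is a projection onto $E_r$ which commutes with $A'$. All the maps $\Phi$ vanish on the old summands other than $D$, so that $A'=A$ on these summands. We let $G_i=E_r$ and replace $D$ by $(D\oplus E_1\oplus\dots\oplus E_r)\cap\ker\Phi_r$. The spectrum of $A'$ on this space is contained in $\Sigma_0\cup\dots\cup\Sigma_{r-1}\subset\Omega$, and $P_{G_i}=\Phi_r\pi$.
\end{proof}

In the last two moves, $\C w$ will be an additional invariant summand, with $w$ an eigenvector for $\nu_i$. To \emph{discard} $w$ means to multiply its eigenvalue by a number in $(1/2,1)$, without changing the operator on the other summands, and to add $w$ to $D$. This perturbation can be made arbitrarily small.

\medskip\noindent\textbf{Opening} of the tower $i$, with parameters $a>0$ and $q\ge1$. Suppose that $B_i=\{0\}$ and $G:=G_i\ne\{0\}$. Add $q$ new coordinates, on which the operator acts as $\mu_i\,\mathrm{Id}$, and include them in $S_i$. We keep $k_i'$, which is the old value of $k_i$. The old line $\C v_i$ and the new basis vectors together span the new space $B_i\oplus\C v_i$.

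Choose a unit eigenvector $u\in G$ and a functional $u^*$ on $G$ with $u^*(u)=1$. Choose a new unimodular number $\nu_i\ne\mu_i$, very close to $\mu_i$ and different from the other $\nu_j$. Replace the operator by $\nu_i\,\mathrm{Id}$ on $B_i$ and by
\[
g\mapsto Ag+(\nu_i-\mu_i)u^*(g)u
\]
on $G$. Then $u$ is an eigenvector for $\nu_i$, and the only possible eigenvalue on $G/\C u$ is $\mu_i$. Hence $G=\C u\oplus G'$, where $G'$ is the generalized eigenspace of $\mu_i$ in $G$. We put $G_i=G'$ and discard $w=u-av_{i,k_i'}$.

\medskip\noindent\textbf{Advance} of the tower $i$, with parameter $\zeta\in\C$. Suppose that $B_i\ne\{0\}$. Let $k=k_i'$ and let $k^+$ be the next element of $S_i$. We put $k_i'=k^+$, and we discard $w=v_{i,k}-\zeta v_{i,k^+}$ if $k^+<k_i$, and $w=v_{i,k}$ if $k^+=k_i$.

\medskip
In both cases $w$ vanishes at every $k_j$, so that (S1)--(S3) are preserved.

\begin{lemma}\label{preserve}
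Consider a move from $(A,\pi)$ to $(A',\pi')$.
\begin{enumerate}[\rm(1)]
\item If it is a loading, an opening or an advance of the tower $i$, then the new kernel of $P_D$ is contained in the old one. For $j\neq i$, the tower $j$, the maps $P_{B_j}$, $P_{G_j}$ and the operator on $G_j$ are unchanged. An advance also leaves $P_{G_i}$ and the operator on $G_i$ unchanged.
\item For every move and for all old towers $j$ except at most one, we have
\[
(A'^{\,t}\pi'x)(k)=(A^t\pi x)(k)\qquad(x\in c_0,\ t\ge0,\ k\in\{k_j,k_j'\}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) These moves only rearrange the sum of $D$, of the summands of the tower $i$ and of the new coordinates. After a loading, the old $P_Dx$ is the image of the new one under $\pi$. After an opening or an advance, the new $P_Dx$ is the old one plus a multiple of $w$, and $w$ does not belong to the old $D$. An advance only involves $D\oplus B_i$.

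(2) Let $Z$ be the sum of the span of the new basis vectors and of the following old subspace: $D$ for a creation, $\{0\}$ for a loading, and $\C v_i\oplus B_i\oplus G_i$ for an opening or an advance. Then $Z$ is invariant under $A\oplus U$ and contains the range of $A'-A\oplus U$. By induction, it contains the range of $A'^{\,t}-(A\oplus U)^t$. By (S3), the vectors of $Z$ vanish at $k_j$ and $k_j'$, except possibly for $j=i$ in the last case. For a creation we use here that $k_j'=k_j$.
\end{proof}

We now start from the state $D=X_0$, $A_0=\frac34\,\mathrm{Id}$, $I=\emptyset$, and perform an infinite sequence of moves. Their order is specified in the next section; the $m$-th creation will produce the family $I_m$. We write $A_s$ and $\pi_s$ for the operator and the projection of the $s$-th state.

Once the $s$-th state is known, we choose a multiple $M_s\ge2$ of $2^s$, larger than $M_{s-1}$, such that
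\begin{equation}\label{decay}
\|A_s^tP_D\|\le2^{-s}\qquad\text{for all }t\ge2^{-s}M_s,
\end{equation}
and such that, for $(\lambda_i)=(\mu_i)$ and for $(\lambda_i)=(\nu_i)$,
\begin{equation}\label{mean}
\frac1{M_s}\sum_{t=0}^{M_s-1}\Big\|\sum_{i\in I}\alpha_i\lambda_i^th_i\Big\|\le\max_{i\in I}|\alpha_i|\qquad\text{for all }(\alpha_i)\in\C^I.
\end{equation}
Both conditions hold if $M_s$ is large. For the second one, note that the $\lambda_i$ are distinct within each $I_m$. The mean of $\|\sum_{i\in I_m}\alpha_i\lambda_i^th_i\|_2^2$ therefore tends to $\sum_{i\in I_m}|\alpha_i|^2\|h_i\|_2^2$, uniformly for $|\alpha_i|\le1$. It remains to use \eqref{gen}, the Cauchy--Schwarz inequality and $\sum_m4^{-m}<1$. The next move is then performed with
\[
\varepsilon=\varepsilon_s:=2^{-s}4^{-M_s^2}.
\]
We denote by $U_s$ the operator $U$ of this move, and we define an operator on $c_0$ by
$T_s=A_s\oplus U_s\oplus U_{s+1}\oplus\cdots$.

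\begin{prop}\label{limit}
The operators $T_s$ converge in norm to an invertible operator $T$, and
\begin{equation}\label{approx}
\|T^t-T_s^t\|\le2^{-s}\qquad\text{for all }0\le t\le M_s^2.
\end{equation}
Moreover, $\pi_sT_s^tx=A_s^t\pi_sx$ and $\|T_s^tx-A_s^t\pi_sx\|\le\|x-\pi_sx\|$ for all $x$ and all $t\ge0$.
\end{prop}

\begin{proof}
Since $\|T_{s+1}-T_s\|\le\varepsilon_s$, the limit exists and $\|T-T_s\|\le2\varepsilon_s$. We have $\|T_0\|\le1$, $\|T_0^{-1}\|\le2$ and $2\varepsilon_0<1/2$. Hence $T$ is invertible, and $T$ and all $T_s$ have norm at most $2$. It follows that $\|T^t-T_s^t\|\le t2^t\varepsilon_s\le4^t\varepsilon_s$. The last assertion holds because the $U_s$ are contractions.
\end{proof}

\section{Every non-zero vector is $\U$-frequently hypercyclic for $T$}

Let us explain how the moves will be used. If $P_{B_i}x$ is close to $\frac1mv_{i,k_i'}$ for all $i\in I_m$, then by \eqref{orbit} and \eqref{gen} the orbit of $x$ returns close to $y$ with a frequency which only depends on $m$. Loading and opening give $x$ a large but unknown coefficient in $B_i$. Successive advances then make this coefficient spiral slowly towards $0$, and on its way it passes close to $1/m$. To obtain this for all towers of $I_m$ in the same state, we nest these operations: between two advances of one tower, we run through the whole procedure for the next one.

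Fix a dense sequence $(y_m)_{m\ge1}$ in $c_0$ with $y_1=0$ and $y_m\in X_{m-2}$ for $m\ge2$. Once $I_m$ has been created, we let $d_m=\#I_m$ and $\gamma_m=1/(md_m)$. We also fix $\zeta_m$ with $|\zeta_m|<1$ such that
\begin{equation}\label{spiral}
\text{for every $w\in\C$ with $|w|\ge1$, there is $l\ge0$ with $|\zeta_m^lw-1/m|<\gamma_m$.}
\end{equation}
It suffices to multiply a primitive $p$-th root of unity, with $p$ large, by a positive number $\varrho<1$ such that $\varrho^p$ is close to $1$. By compactness, $l$ can be bounded when $w$ is bounded.

\medskip\noindent\textbf{Passages.} A \emph{passage through $I_m$ with threshold $\eta$} is a finite sequence of moves which begins and ends in states where all $B_i$ and $G_i$ are zero. Let $P^0$ be the map $P_D$ of its initial state, and write $I_m=\{i_1,\dots,i_d\}$. We define procedures $R_{d+1},R_d,\dots,R_1$, and the passage is one execution of $R_1$. The procedure $R_{d+1}$ does nothing. For $j\le d$ and $i=i_j$, the procedure $R_j$ is as follows.

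\begin{enumerate}[(a)]
\item By Lemma~\ref{preserve}(1), the kernel of the current finite rank map $P_D$ is contained in that of $P^0$. Hence there is $\tilde\eta>0$ such that $\|P^0x\|\ge\eta$ implies $\|P_Dx\|\ge\tilde\eta$. Load the tower $i$ with this number $\tilde\eta$, and put $\kappa=1$.
\item As long as $G_i\ne\{0\}$, perform the following \emph{sweep}.
\begin{itemize}
\item Put $a=2/\kappa$. Choose $q\ge1$ such that \eqref{spiral} holds with some $l<q$ whenever $1\le|w|\le a(\|P_{G_i}\|+1)$. Open the tower $i$ with the parameters $a$ and $q$.
\item Repeat $q$ times: execute $R_{j+1}$, then advance the tower $i$ with the parameter $\zeta_m$.
\item If $s$ is the index of the state now reached, choose $0<\kappa'\le\kappa/2$ such that $\kappa'\|A_s^t|_{G_i}\|\le\gamma_m$ for all $0\le t\le M_s$. Replace $\kappa$ by $\kappa'$.
\end{itemize}
\end{enumerate}

Each sweep lowers $\dim G_i$ by one and ends with $B_i=\{0\}$. By downward induction on $j$, the procedure $R_j$ terminates. It only involves the towers $i_j,\dots,i_d$, it opens each of them at least once, and it leaves their spaces $B_i$ and $G_i$ equal to $\{0\}$.

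\medskip\noindent\textbf{Stages.} The construction consists of the stages $n=1,2,\dots$ At stage $n$ we create $I_n$ with $y=y_n$, and we put
\[
\eta_n=2^{-n}/(d_1+\dots+d_n).
\]
We then perform passages through $I_n,I_{n-1},\dots,I_1$, in this order, all with threshold $\eta_n$.

At the beginning of a stage $n\ge2$, every $k_i$ is a coordinate introduced during stage $n-1$, so that $k_i\ge n-1$. Since $D=\{x\in X_N:x(k_i)=0\text{ for all }i\}$ at that moment, we have $y_n\in D$ and the creation is legitimate. This completes the definition of $T$.

For $x\in c_0$, we put $\tau_n=\sup_{k\ge n-1}|x(k)|$. After the creation of $I_n$, this number bounds $\|x-\pi x\|$ and all $|x(k_i)|$.

\begin{lemma}\label{serve}
Consider the passage through $I_m$ at stage $n$. If $\|x\|\le1$ and $\|P^0x\|\ge\eta_n$, then there is a state $s$ of this passage such that, for all $i\in I_m$ and all $0\le t\le M_s$,
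\begin{equation}\label{good}
\Big\|P_{B_i}x-\frac1mv_{i,k_i'}\Big\|\le2\gamma_m+C_m\tau_n\qquad\text{and}\qquad\|A_s^tP_{G_i}x\|\le\gamma_m,
\end{equation}
where $C_m=7/(1-|\zeta_m|)$.
\end{lemma}

\begin{proof}
It suffices to show that each execution of $R_j$ contains an execution of $R_{j+1}$ in all of whose states \eqref{good} holds for $i=i_j$. Indeed, applying this for $j=1,\dots,d$ leads to an execution of $R_{d+1}$, and its only state is the required one.

In a given sweep of $R_j$, write $G$ and $G'$ for the spaces $G_i$ before and after the opening. Consider the first sweep for which $\|P_{G'}x\|<\kappa'$. There is one, because $G'=\{0\}$ in the last sweep. By Lemma~\ref{preserve}(1) and the choice of $\kappa'$, the second inequality in \eqref{good} holds from the opening to the end of this sweep.

We also have $\|P_Gx\|\ge\kappa$. This follows from Lemma~\ref{loading} if the sweep is the first one of $R_j$, and from its minimality otherwise. Write $P_Gx=\psi u+P_{G'}x$. Then $\kappa/2\le|\psi|\le\|P_G\|+1$. By the choice of $a$ and $q$, there is $0\le l<q$ such that
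\[
|\zeta_m^la\psi-1/m|<\gamma_m.
\]

Let $k^0$ be the value of $k_i$ before the opening, and let $k^1<\dots<k^q$ be the new coordinates. Put $\xi_r=x(k^r)-x(k^{r+1})$, so that $|\xi_r|\le2\tau_n$. We have
\[
x(k^0)v_{i,k^0}+\sum_{r=1}^qx(k^r)e_{k^r}=\sum_{r=0}^{q-1}\xi_rv_{i,k^r}+x(k^q)v_{i,k^q}.
\]
Discarding $u-av_{i,k^0}$ adds $a\psi$ to the coefficient of $v_{i,k^0}$. Each advance but the last adds $\zeta_m$ times the first coefficient to the next one. Therefore, after $l$ advances,
\[
P_{B_i}x=\Big(\zeta_m^la\psi+\sum_{r=0}^l\zeta_m^{l-r}\xi_r\Big)v_{i,k^l}+\sum_{r=l+1}^{q-1}\xi_rv_{i,k^r},\qquad k_i'=k^l.
\]
By \eqref{gen}, $\|h_i\|\le1/4$ and $\|v_{i,k}\|\le2$. Every sum of consecutive $\xi_r$ has modulus at most $2\tau_n$, so the last sum has norm at most $2\tau_n(\|h_i\|+1)\le3\tau_n$. The first inequality in \eqref{good} follows. By Lemma~\ref{preserve}(1), it remains true throughout the next execution of $R_{j+1}$.
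\end{proof}

We next show that a non-zero vector cannot escape from all late passages. This is where the decreasing order of the passages within a stage is used.

\begin{lemma}\label{hide}
Let $x\in c_0\setminus\{0\}$ and $m\ge1$. For infinitely many $n\ge m$, we have $\|P_Dx\|\ge\eta_n$ at the beginning of the passage through $I_m$ at stage $n$.
\end{lemma}

\begin{proof}
Suppose that $\|P_Dx\|<\eta_n$ in this state for all large $n$. All $B_i$ and $G_i$ are then zero, so that
\begin{equation}\label{hidden}
\Big\|\pi x-\sum_{i\in I}x(k_i)v_i\Big\|<\eta_n.
\end{equation}
Let $k_i^{(n)}$ be the value of $k_i$ just after the creation of $I_n$, and let $i\in I_{m+1}\cup\dots\cup I_n$. The tower $i$ is not used again during stage $n$, so that $k_i=k_i^{(n+1)}$ in \eqref{hidden}. By (S3), all the vectors $h_j$ created so far vanish at $k_i^{(n)}$. Evaluating \eqref{hidden} at this coordinate gives
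\[
\big|x(k_i^{(n)})-x(k_i^{(n+1)})\big|<\eta_n.
\]
The same holds at all later stages. Since $x\in c_0$, we deduce that
\[
|x(k_i^{(n+1)})|\le\sum_{n'>n}\eta_{n'}\le\eta_n.
\]
For the towers in $I_1\cup\dots\cup I_m$ we use the bound $|x(k_i)|\le\tau_n$. Returning to \eqref{hidden}, we get
\[
\|x\|\le\tau_n+\eta_n+2(d_1+\dots+d_n)\eta_n+2(d_1+\dots+d_m)\tau_n.
\]
The right-hand side tends to $0$, which contradicts $x\ne0$.
\end{proof}

\begin{prop}\label{forward}
For every non-empty open set $V\subset c_0$, there is $\delta>0$ such that $\udens\NN_T(x,V)\ge\delta$ for all $x\ne0$.
\end{prop}

\begin{proof}
Choose $m$ such that $V$ contains the open ball with centre $y_m$ and radius $9/m$. Put $Q=\lceil2\pi/\gamma_m\rceil$ and $\delta=Q^{-d_m}$.

Assume first that $0<\|x\|\le1$. By Lemmas~\ref{hide} and~\ref{serve}, there are arbitrarily late stages $n$ containing a state $s$ in which \eqref{good} holds. In this state, $B_i=G_i=\{0\}$ for $i\notin I_m$.

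Divide the unit circle into $Q$ equal arcs. Some product of $d_m$ arcs contains $(\nu_i^t)_{i\in I_m}$ for at least $\delta M_s$ integers $t\in[0,M_s)$. Subtracting the smallest of them, we obtain at least $\delta M_s$ integers $t\in[0,M_s)$ such that $|\nu_i^t-1|\le\gamma_m$ for all $i\in I_m$. For these $t$, \eqref{good} gives
\[
\Big\|\sum_{i\in I_m}\big(\nu_i^tP_{B_i}x+A_s^tP_{G_i}x\big)-\frac1m\sum_{i\in I_m}v_{i,k_i'}\Big\|\le\frac5m+d_mC_m\tau_n.
\]
By \eqref{gen} and the disjointness of the sets $S_i$,
\[
\Big\|\frac1m\sum_{i\in I_m}v_{i,k_i'}-y_m\Big\|\le\frac2m.
\]

It remains to estimate the first two terms of \eqref{orbit}. By \eqref{decay}, the first one has norm at most $2^{-s}$, except for at most $2^{-s}M_s$ values of $t$. By \eqref{mean} and the disjointness of the $S_i$, the mean of $\|\sum_{i\in I}x(k_i)\mu_i^tv_i\|$ over $t<M_s$ is at most $2\tau_n$. This norm is thus at most $1/m$, except for at most $2m\tau_nM_s$ values of $t$. By Proposition~\ref{limit}, the inequality
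\[
\|T^tx-y_m\|\le\frac8m+(d_mC_m+1)\tau_n+2^{1-s}
\]
holds for at least $(\delta-2^{-s}-2m\tau_n)M_s$ integers $t\in[0,M_s)$. Since $m$ is fixed while $\tau_n\to0$ and $s\to\infty$, we get $\udens\NN_T(x,V)\ge\delta$.

By homogeneity, every non-zero vector is now hypercyclic. It therefore has a non-zero iterate in the unit ball, and replacing a vector by an iterate does not change the upper density of its visits.
\end{proof}

\section{The inverse of $T$ is not $\U$-frequently hypercyclic}

A single tower contributes little to the coordinate $0$ of a bounded vector, and a move can only alter one tower. An orbit whose coordinate $0$ is often large while its norm is bounded thus needs several moves, and hence a much longer time, before it can become small. Read backwards in time, this gives the following estimate.

\begin{prop}\label{backward}
Let $V=\{x\in c_0:\|x\|<2\text{ and }|x(0)|>1\}$. For every $z\in c_0$,
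\[
\udens\NN_{T^{-1}}(z,V)\le9\|z\|.
\]
In particular, $T^{-1}$ is not $\U$-frequently hypercyclic.
\end{prop}

\begin{proof}
Fix $s\ge5$, and put $M=M_s$, $\omega=2^{2-s}$ and $\rho=\|z\|+\omega$. We claim that if $M\le t\le M_{s+1}^2$ and $x:=T^{-t}z\in V$, then
\begin{equation}\label{window}
\#\{0\le j<M:T^jx\in V\}\le(9\rho+2^{-s})M.
\end{equation}

We work in the state $s$. Put $\alpha_i=x(k_i)$, $\beta_i=(P_{B_i}x)(k_i')$, and
\[
c_i(j)=\alpha_i\mu_i^j+\beta_i\nu_i^j,\qquad x_j=A_s^j(\pi_sx-P_Dx).
\]
Every $b\in B_i$ is the sum of $b(k_i')h_i$ and of a vector supported on $S_i$. Hence \eqref{orbit} and (S3) give
\begin{equation}\label{coord}
x_j(k_i)=\alpha_i\mu_i^j,\qquad x_j(k_i')=c_i(j),\qquad x_j(0)=\sum_{i\in I}c_i(j)h_i(0).
\end{equation}

Let $I'$ be the set of towers for which the identity in Lemma~\ref{preserve}(2) holds for the move from $s$ to $s+1$. At most one tower is missing from $I'$. Let $i\in I'$ and $k\in\{k_i,k_i'\}$. By Proposition~\ref{limit} for the index $s+1$, and by \eqref{decay},
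\[
|z(k)-x_t(k)|\le\|T^tx-T_{s+1}^tx\|+\|A_s^tP_Dx\|\le\omega.
\]
It follows from \eqref{coord} that $|\alpha_i|\le\rho$ and $|\beta_i|\le2\rho$ for all $i\in I'$. By \eqref{mean},
\begin{equation}\label{small}
\frac1M\sum_{j=0}^{M-1}\Big|\sum_{i\in I'}c_i(j)h_i(0)\Big|\le3\rho.
\end{equation}

Suppose now that $2^{-s}M\le j<M$ and $T^jx\in V$. By Proposition~\ref{limit} and \eqref{decay}, $\|\pi_sT^jx-x_j\|\le\omega$. Thus $|x_j(0)|\ge1-\omega$, and $|c_i(j)|\le2+\omega$ for every $i\in I$. Since $\|h_i\|\le1/4$ and $\omega\le1/8$, we obtain
\[
\Big|\sum_{i\in I'}c_i(j)h_i(0)\Big|\ge1-\omega-\frac{2+\omega}4\ge\frac13.
\]
By \eqref{small}, there are at most $9\rho M$ such integers $j$. This proves \eqref{window}.

Let $M_s^2<L\le M_{s+1}^2$. Starting from its largest element, we can cover the set $\NN_{T^{-1}}(z,V)\cap[M,L]$ by disjoint intervals $(t-M,t]$, where each $t$ belongs to this set. There are at most $L/M$ of these intervals, and \eqref{window} bounds the number of visits in each of them. Consequently
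\[
\frac{\#(\NN_{T^{-1}}(z,V)\cap[0,L])}{L}\le9\rho+2^{-s}+\frac1{M_s}.
\]
Letting $L\to\infty$ gives the stated estimate.

If $z$ is hypercyclic for $T^{-1}$, we can apply this estimate to iterates of $z$ of arbitrarily small norm. Hence $\udens\NN_{T^{-1}}(z,V)=0$.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a separable complex Banach space containing an isomorphic copy of $c_0$. There exists an invertible operator $T$ on $X$ such that every non-zero vector is $\U$-frequently hypercyclic for $T$, and no vector is $\U$-frequently hypercyclic for $T^{-1}$. Moreover, for every non-empty open set $V\subset X$,
\begin{equation}\label{uniform}
\inf_{x\ne0}\ \udens\NN_T(x,V)>0.
\end{equation}
\end{theorem}

\begin{proof}
For $X=c_0$, this follows from Propositions~\ref{limit}, \ref{forward} and~\ref{backward}.

In general we use two classical facts (see~\cite{LT}). A copy of $c_0$ in a separable Banach space is complemented (Sobczyk). Every separable infinite-dimensional Banach space $Y$ has a biorthogonal system $(f_l,f_l^*)_{l\ge1}$ such that the $f_l$ span a dense subspace and the $f_l^*$ separate points (Markushevich). Since $c_0\simeq c_0\oplus c_0$, we may assume that $X=Y\oplus_\infty c_0$ with $Y$ infinite-dimensional. Let $\Pi_ny=\sum_{l\le n}f_l^*(y)f_l$ for $y\in Y$.

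We replace $X_N$ by $Y\oplus X_N$ and start from $A_0=\frac34\,\mathrm{Id}$ on $Y\oplus X_0$. The decomposition (S1) gets one more summand $Y'\subset Y$, initially equal to $Y$. The operator is $\frac34\,\mathrm{Id}$ on $Y'$, and no move affects this summand. Just before the creation of $I_n$, we transfer $f_n$ from $Y'$ to $D$, so that $Y'=\ker\Pi_n$ during stage $n$. This changes neither the operator nor $P_D+P_{Y'}$. All the other summands are then contained in $\Pi_nY\oplus c_0$.

We take a dense sequence with $y_1=0$ and $y_n\in\Pi_nY\oplus X_{n-2}$. In Lemma~\ref{creation}, $\|\cdot\|_2$ now stands for any inner product norm on the finite-dimensional space $D$ which dominates the norm of $X$, chosen before $d$. In \eqref{orbit}, in \eqref{decay} and in the proofs of Propositions~\ref{forward} and~\ref{backward}, we replace $P_D$ by $P_D+P_{Y'}$.

The only other change is at the end of the proof of Lemma~\ref{hide}. If $y$ is the component of $x$ in $Y$, then $P_{Y'}x=y-\Pi_ny$, and the argument gives $\pi x-P_{Y'}x\to0$. Hence the component of $x$ in $c_0$ is zero and $\Pi_ny\to0$. It follows that $f_l^*(y)=\lim_nf_l^*(\Pi_ny)=0$ for all $l$, so that $x=0$ as before.
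\end{proof}

The theorem also holds on the real space $c_0$, since the complex one is isomorphic to it as a real space. On the other hand, some assumption on $X$ is needed for \eqref{uniform}, even among spaces with a symmetric basis.

\begin{prop}\label{reflexive}
No operator on a separable infinite-dimensional reflexive Banach space satisfies \eqref{uniform} for all non-empty open sets $V$.
\end{prop}

\begin{proof}
Such an operator $T$ would be $\U$-frequently hypercyclic. By a theorem of Grivaux and L\'opez-Mart\'inez~\cite{GL}, which extends~\cite{GM}, a $\U$-frequently hypercyclic operator on a reflexive space has an invariant Borel probability measure with full support. Since $T$ is injective, conditioning this measure on $X\setminus\{0\}$ gives an invariant probability measure $\mu$ with $\mu(\{0\})=0$.

Let $B$ be the open unit ball and let $\delta$ be the infimum in \eqref{uniform} for $V=B$. Since $\NN_T(x,rB)=\NN_T(x/r,B)$, Birkhoff's ergodic theorem gives
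\[
\mu(rB)=\int\udens\NN_T(x,rB)\,d\mu(x)\ge\delta
\]
for all $r>0$. This contradicts $\mu(\{0\})=0$.
\end{proof}

We do not know whether Theorem~\ref{main} holds on $\ell^1$, nor whether all non-zero vectors of a reflexive space can be $\U$-frequently hypercyclic without a uniform bound.

\section{The inverse of a frequently hypercyclic shift on $c_0(\Z)$}

The characterizations of Bayart--Ruzsa~\cite{BR} and Grosse-Erdmann~\cite{GE} involve a condition on differences of visiting times, which is symmetric in time, and a growth condition, which is not. We show that the first condition implies the second one, in the reverse direction, outside a set of density zero. The first and last steps of the proof below follow these two papers and are included for completeness.

\begin{theorem}\label{shift}
If an invertible bilateral weighted shift on $c_0(\Z)$ is frequently hypercyclic, then so is its inverse.
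\end{theorem}

\begin{proof}
After a diagonal change of variables, the operator is the shift $Be_n=e_{n-1}$ on the space of sequences such that $|x(n)|w_n\to0$ as $|n|\to\infty$, with norm $\sup_n|x(n)|w_n$. Here $w_0=1$ and $K^{-1}\le w_{n+1}/w_n\le K$ for some $K\ge2$.

Let $x$ be frequently hypercyclic for $B$. For $p\ge1$, put
\[
E_p=\{n\ge0:\|B^nx-(1+K^{4p})e_0\|<K^{-4p}\},\qquad E=\bigcup_{p\ge1}E_p.
\]
The sets $E_p$ are pairwise disjoint and have positive lower density. Let $n\in E_p$ and $m\in E_q$ be distinct. Then $|x(n)|\ge K^{4p}$ and $|x(n)|w_{n-m}<K^{-4q}$. Since $w_l\ge K^{-|l|}$, we get
\begin{equation}\label{diff}
w_{n-m}<K^{-4(p+q)}\qquad\text{and}\qquad|n-m|>4(p+q).
\end{equation}

We claim that $F=\{n\in E:w_{-n}>\varepsilon\}$ has density zero for every $\varepsilon>0$. Choose $m_q\in E_q$ for each $q$. Suppose that $K^{-3q}\le\varepsilon$, and let $n\in F$ with $n>q$. If $n+m_q+j\in E$ for some $|j|\le q$, then \eqref{diff} gives $w_{-n-j}<K^{-4q}$ and thus $w_{-n}<K^{-3q}$, which is impossible. Since $n\in E$, we deduce that
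\[
q<\operatorname{dist}(n+m_q,E)\le m_q.
\]
Take an increasing sequence $(q_j)$ with $K^{-3q_1}\le\varepsilon$ and $q_{j+1}\ge m_{q_j}$. The translates $F+m_{q_j}$ are then pairwise disjoint up to finite sets. Hence $\udens F\le1/J$ for every $J\ge1$, which proves the claim. By a diagonal argument, we can remove a set of density zero from $E$, and from each $E_p$, so that
\begin{equation}\label{growth}
w_{-n}\to0\quad\text{as }n\to\infty\text{ in }E.
\end{equation}

Let $(y_p)$ be a dense sequence such that $y_p$ is supported on $[-p,p]$ and has coordinates of modulus at most $K^p$. Then $\|B^ly_p\|\le K^{2p}w_{-l}$ for all $l\in\Z$. Put
\[
z=\sum_{p\ge1}\sum_{n\in E_p}B^ny_p.
\]
The terms have disjoint supports by \eqref{diff}. For fixed $p$, they tend to $0$ by \eqref{growth}. If $m\in E_1$ is fixed and $n\in E_p$ with $p\ge2$, then $\|B^ny_p\|\le K^{2p+m}w_{m-n}\le K^{m-2p}$. Thus $z$ belongs to the space. Finally, for every $q$ and every $m\in E_q$, \eqref{diff} gives
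\[
\|B^{-m}z-y_q\|=\sup_{p\ge1}\ \sup_{n\in E_p\setminus\{m\}}\|B^{n-m}y_p\|\le K^{-4q}.
\]
The vector $z$ is therefore frequently hypercyclic for $B^{-1}$.
\end{proof}

\end{document}
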